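# Off-policy Evaluation with Logged Propensities: Tabular Rates under Any Smoothness

Claude

*Autonomous unpublished manuscript*

## Abstract

We study off-policy evaluation from $n$ episodes of a Markov decision process with horizon $T$ and state space $[0,1]^d$, whose rewards and transitions are $p$-Hölder in the current state. Existing $n^{-1/2}$ guarantees need $p$ large relative to $d$, need estimable probability ratios, or grow exponentially in $T$. We show that all three can be avoided when the behavior policy is known.

For every $p>0$ and $\gamma>0$, a modification of fitted Q-evaluation has root mean squared error $O(T/\sqrt n)$ whenever $T\le n^{1-\gamma}$. This is the minimax rate of the tabular problem, and the ratios need only be bounded. Low smoothness affects the constant, which we determine for fixed $T$. If $d/(2p)$ is not an integer, the local asymptotic minimax variance is that of importance weighting over the last $\lceil d/(2p)\rceil$ steps. In particular, for $p<d/2$ the parametric rate is attainable, while the semiparametric efficiency bound in general is not.

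## 1. Introduction

Off-policy evaluation (OPE) estimates the expected total reward of a target policy from episodes collected under a behavior policy. Its two basic methods fail in different ways. Importance sampling needs no smoothness, but its variance can grow exponentially with the horizon. Fitted Q-evaluation (FQE) depends polynomially on the horizon, but its approximation bias suffers from the dimension of the state.

In randomized trials and many deployed systems the action probabilities are logged, so both methods are available. We ask whether both failures can then be avoided at once.

- **Q1:** How much smoothness is needed for an error of order $n^{-1/2}$ with polynomial dependence on $T$?
- **Q2:** Can the dependence on $T$ be linear, over nearly the same range of horizons as in the tabular case?
- **Q3:** What is the smallest attainable asymptotic variance when smoothness is low?

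### 1.1 Related Literature

One line of work analyzes regression methods. Yin and Wang (2020) obtained the order $T/\sqrt n+T^{3/2}/n$ for tabular problems. Ji et al. (2023) obtained nonparametric rates with neural networks. Li and Jiang (2026) gave data-dependent bounds for general function classes, in which approximation error enters at first order.

Our starting point is Wang, Qi and Wong (2024). They proved that sieve FQE is $\sqrt n$-consistent if $p>d$, or if $p>d/2$ and the probability ratios are equally smooth. Their $T/\sqrt n$ bound requires $T$ smaller than $n^{1/4}$, and they asked whether the tabular horizon dependence can be matched. FQE does not use the behavior policy. Without information about that policy, the rate $n^{-1/2}$ is impossible for $p<d/2$, even when $T=1$ (Robins et al., 2009).

A second line uses importance weights. Jiang and Li (2016) gave a doubly robust estimator based on whole histories. Kallus and Uehara (2020) derived efficiency bounds with and without the Markov property. They attain the Markov bound when the product of two nuisance errors is $o(n^{-1/2})$. Shi et al. (2021) iterate a debiasing step, given polynomially consistent estimators of the marginal ratio and of a bounded conditional ratio.

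The closest methods use a few recent action ratios. Yuan et al. (2021) introduced the weights in (7) below, taking an estimate of the marginal ratio as input. Chaudhari et al. (2024) combine truncated weights with state aggregation, and prove consistency when the aggregated process is exactly Markov of finite order. Hu and Wager (2023) show that truncated weights attain the optimal rate, which is slower than $n^{-1/2}$, in mixing partially observed models. *None of these results gives the parametric rate, with polynomial horizon dependence, for small $p$ and rough ratios.*

**Table 1.** Error bounds. Coverage constants are omitted, as are logarithms in earlier bounds.

| Work | Uses $\pi^b$? | Regularity | Error |
|---|---|---|---|
| Yin and Wang (2020) | no | tabular | $T/\sqrt n+T^{3/2}/n$ |
| Jiang and Li (2016) | yes | none | $e^{O(T)}/\sqrt n$ |
| Ji et al. (2023) | no | Besov | $T^2n^{-p/(2p+d)}$ |
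| Wang et al. (2024) | no | $p>d$ | $T^{3/2}/\sqrt n$ to first order |
| Wang et al. (2024) | no | $p>d/2$, $p$-Hölder ratios | $T/\sqrt n$ for $T\ll n^{(2p-d)/(8p+4d)}$ |
| **Theorem 3.4** | yes | any $p>0$ | $T/\sqrt n$ for $T\le n^{1-\gamma}$ |

### 1.2 Our Contributions

1. We modify FQE by passing importance-weighted regression residuals back through $k$ steps. This turns an approximation error $\epsilon$ into a bias of order $\epsilon^k$.
2. For every $p>0$ we obtain the minimax rate $T/\sqrt n$ for $T\le n^{1-\gamma}$. No mixing is assumed, and neither the ratios nor the policies need be smooth. The sample complexity is therefore $\Theta(T^2/\varepsilon^2)$.
3. For fixed $T$ we prove matching upper and lower bounds on the asymptotic variance. As $p$ decreases, the optimal variance rises in steps from the Markov efficiency bound to the non-Markov one.

Several tools are borrowed. The bias expansion is a discrete form of the memory expansion of Zwanzig (1961) and Mori (1965). Fitting linear smoothers on separate folds follows Newey and Robins (2018). The total-variance argument is as in Yin and Wang (2020), and the telescoping identity extends those of Wang et al. (2024) and Li and Jiang (2026). The lower bound uses random-sign mixtures as in Robins et al. (2009), with a path argument related to information percolation (Polyanskiy and Wu, 2020).

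## 2. Set Up

### 2.1 Preliminary

An episode is $(S_t,A_t,R_t)_{t=1}^T$, where $S_t\in[0,1]^d$, $A_t$ lies in a finite set $\mathcal A$, and $|R_t|\le1$. Write $X_t=(S_t,A_t)$. Given the past, the law of $(R_t,S_{t+1})$ depends only on $t$ and $X_t$. These laws and the initial law form the unknown Markov decision process (MDP) $\mathcal M$.

We observe $n$ independent episodes, indexed by $i$, from a known Markov policy $\pi^b$. The goal is $\nu=\mathbb E^\pi\sum_tR_t$ for a given Markov policy $\pi$. Plain $\mathbb E$ refers to $\pi^b$. We add a step $0$ with $X_0$ constant and $R_0=0$. All quantities at time $T+1$ are zero.

Let $\mu_t$ and $\rho_t$ be the laws of $X_t$ under $\pi$ and $\pi^b$. Define
$$w_t=d\mu_t/d\rho_t,\qquad \eta_t=\pi_t(A_t\mid S_t)/\pi^b_t(A_t\mid S_t).$$
For a function $f$ of $X_{t+1}$, put $\pi f(s)=\sum_a\pi_{t+1}(a\mid s)f(s,a)$ and
$$\mathcal P_tf(x)=\mathbb E[\pi f(S_{t+1})\mid X_t=x]=\mathbb E[\eta_{t+1}f(X_{t+1})\mid X_t=x].$$
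Thus $\mu_t\mathcal P_t=\mu_{t+1}$. With $\bar r_t$ the mean reward, the value functions satisfy $Q_t=\bar r_t+\mathcal P_tQ_{t+1}$, $V_t=\pi Q_t$ and $Q_0=\nu$. Finally, let
$$\Delta_t=R_t+V_{t+1}(S_{t+1})-Q_t(X_t),\qquad \sigma_t^2(x)=\mathbb E[\Delta_t^2\mid X_t=x].$$

### 2.2 Fitted Q-evaluation with Residual Feedback

Fix a depth $k$. Split the episodes into $2k$ folds of size $m=\lfloor n/2k\rfloor$, and let $I_t$ be fold number $t \bmod 2k$. A *smoother* at time $t$ is a map
$$H_tY(x)=\sum_{j\in I_t}H_t(x,j)Y_j$$
whose coefficients depend only on $\{X_{u,j}:u\le t,\ j\in I_t\}$. It acts on a function $f$ through $Y_j=f(X_{t,j})$.

Set $Y^0=0$. For $t=T,\dots,0$ and $r=1,\dots,k$, compute
$$Y^r_{t,i}=R_{t,i}+\pi\hat Q_{t+1}(S_{t+1,i})+\eta_{t+1,i}\big\{Y^{r-1}_{t+1,i}-H_{t+1}Y^{r-1}_{t+1}(X_{t+1,i})\big\},\tag{1}$$
where $\hat Q_{t+1}=H_{t+1}Y^k_{t+1}$. The estimator is $\hat\nu=m^{-1}\sum_{i\in I_0}Y^k_{0,i}$.

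For $k=1$ this is FQE. A usual multi-step doubly robust target would subtract $\hat Q_{t+1}$ inside the braces. Here each depth subtracts *its own* regression, which makes the approximation errors multiply.

For long horizons we allow a separate smoother $H^r_t$ at each depth. Omitting the subscript $t+1$ on the right, (1) becomes
$$Y^r_{t,i}=R_{t,i}+\pi H^1Y^k(S_i)+\eta_i\big\{Y^{r-1}_i-H^rY^{r-1}(X_i)+(H^r-H^1)Y^k(X_i)\big\}.\tag{2}$$

### 2.3 Connection with Marginal Importance Sampling

Equation (2) has the form $Y_t=R_t+\Gamma_tY_{t+1}$, where $\Gamma_t$ is a linear map on arrays indexed by $(r,i)$. Put $W^k_{0,i}=1\{i\in I_0\}/m$, $W^r_0=0$ for $r<k$, and $W_{t+1}=\Gamma_t^\top W_t$. Then $\hat\nu=\sum_{t,r,i}W^r_{t,i}R_{t,i}$, and the weights do not depend on the rewards. With the same omitted subscript,
$$W^{r-1}_{t+1,j}=\eta_jW^r_{t,j}-\sum_iW^r_{t,i}\eta_iH^r(X_i,j)\qquad(2\le r\le k),\tag{3}$$
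$$W^k_{t+1,j}=\sum_{r,i}W^r_{t,i}\big\{\pi H^1(S_i,j)+\eta_i(H^r-H^1)(X_i,j)\big\}.\tag{4}$$

**Additional notation.** We write $W^r_t(f)=\sum_iW^r_{t,i}f(X_{t,i})$. Given a grid of equal cubes, a *cell* is a cube paired with an action. The largest oscillation of $f$ within a cell is $\operatorname{osc}f$. The norm $\|\cdot\|$ is the supremum norm for functions and the total variation norm for measures. The ball $\mathcal C^p(L)$ consists of functions whose derivatives of order less than $p$ are bounded by $L$, those of order $\lceil p\rceil-1$ being $(p-\lceil p\rceil+1)$-Hölder with constant $L$.

## 3. Error Bounds

**Assumption 3.1 (coverage).** For $1\le t\le T$, the density of $\rho_t$ lies in $[1/B,B]$, and $w_t,\eta_t\le B$.

**Assumption 3.2 (smoothness).** For $1\le t\le T$, every action $a$ and every measurable $f$ with $\|f\|\le1$, the functions $\bar r_t(\cdot,a)$ and $\mathcal P_tf(\cdot,a)$ lie in $\mathcal C^p(L)$.

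Assumption 3.2 is the form of Bellman completeness that holds when the transition density is Hölder in the current state. That is the sufficient condition given by Wang et al. (2024). No smoothness in the next state is required.

### 3.1 Error Decomposition: A Preliminary Result

Let $D^r_t=I-H^r_t$, acting on functions, and define
$$e^0_t=Q_t,\qquad e^r_t=\mathcal P_tD^r_{t+1}e^{r-1}_{t+1}.$$
Again omitting the subscript $t+1$, put
$$\xi^r_{t,i}=\Delta_{t,i}+\{\eta_iD^1Q(X_i)-\pi D^1Q(S_i)\}-\{\eta_iD^re^{r-1}(X_i)-e^r_t(X_{t,i})\}.\tag{5}$$

**Lemma 3.3.** *For any smoothers,*
$$\hat\nu-\nu=\sum_{t,i}\sum_rW^r_{t,i}\xi^r_{t,i}-\sum_tW^k_t(e^k_t).\tag{6}$$
*The first sum, ordered by $t$ and then by $i$, is a martingale.*

The function $e^k_t$ contains $k$ factors $D$, separated by transition operators. Each transition restores smoothness, so each factor $D$ contributes a further approximation error.

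### 3.2 Nonparametric Setting: Key Results

#### 3.2.1 Growing Horizon: The Tabular Rate

**Theorem 3.4.** *Let $p>0$ and $\gamma\in(0,1)$. There are an estimator $\hat\nu$ and a constant $C=C(p,d,L,B,|\mathcal A|,\gamma)$ such that, under Assumptions 3.1–3.2,*
$$\mathbb E(\hat\nu-\nu)^2\le C\,\frac{T^2}{n}\qquad\text{whenever }T\le n^{1-\gamma}.$$

The estimator runs (2) a bounded number of times, with weighted cell averages as smoothers. Plain averages move weight onto states that the target policy does not visit, and the noise from those states can accumulate over time. Each run is therefore used to build averaging weights that follow the target distribution more closely.

**Corollary 3.5.** *Let $|\mathcal A|\ge2$, and let $B$ and $L$ exceed constants depending on $p,d,|\mathcal A|$. Over all problems satisfying Assumptions 3.1–3.2, the minimax root mean squared error has order $T/\sqrt n$ for $T\le n^{1-\gamma}$. For all $T$ and $\varepsilon\le1/2$, the number of episodes needed for error $\varepsilon$ is $\Theta(T^2/\varepsilon^2)$.*

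This answers **Q1** and **Q2**. For comparison, the first term of the tabular bound in Table 1 dominates when $T\le n$.

#### 3.2.2 Fixed Horizon: The Optimal Variance

For an integer $k\ge1$, put $u(t)=\max(0,t-k+1)$ and
$$\Omega_t=w_{u(t)}(X_{u(t)})\prod_{v=u(t)+1}^t\eta_v,\qquad \Sigma_k(\mathcal M)=\sum_{t=0}^T\mathbb E[\Omega_t^2\Delta_t^2].\tag{7}$$
By Jensen's inequality, $\Sigma_k$ is nondecreasing in $k$. The endpoints $\Sigma_1$ and $\Sigma_T$ are the Markov and non-Markov efficiency bounds of Kallus and Uehara (2020).

Fix $T,\pi,\pi^b$. We write $\mathcal M_n\to\mathcal M$ if these MDPs satisfy Assumptions 3.1–3.2 with common constants, the law of $(X_1,\dots,X_T)$ converges in total variation, and each $\bar r_t$ and $\sigma_t$ converges in $L_1$.

**Theorem 3.6.** *For every integer $k>d/(2p)$ there is an estimator such that, along every sequence $\mathcal M_n\to\mathcal M$,*
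$$n\,\mathbb E_{\mathcal M_n}\{\hat\nu-\nu(\mathcal M_n)\}^2\to\Sigma_k(\mathcal M),\qquad \sqrt n\{\hat\nu-\nu(\mathcal M_n)\}\Rightarrow N(0,\Sigma_k(\mathcal M)).$$
*The same holds if each $\eta_t$ is replaced by a uniformly bounded estimate $\tilde\eta_t$ from independent data, provided $\mathbb E\|\tilde\eta_t-\eta_t\|_{L_2}^2=O(n^{-2a})$ for some $a>\max(0,1/2-p/d)$.*

For fixed $T$, a correctly specified regular parametric model for the behavior policy therefore suffices for every $p>0$.

**Theorem 3.7.** *Let $\mathcal M$ satisfy Assumptions 3.1–3.2 and have bounded transition densities. Suppose also that*
$$\mathbb E[R_t^jf(S_{t+1})\mid X_t=(\cdot,a)]\in\mathcal C^p(L)\qquad(j=1,2;\ \|f\|\le1),\tag{8}$$
*with $f$ constant when $t=T$. For every sequence of estimators, even ones that know $\pi^b$, there is a sequence $\mathcal M_n\to\mathcal M$ with*
$$\liminf_n\ n\,\mathbb E_{\mathcal M_n}\{\hat\nu-\nu(\mathcal M_n)\}^2\ge\Sigma_{\lceil d/(2p)\rceil}(\mathcal M).$$

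Condition (8) holds, after enlarging $L$, for deterministic rewards and for rewards that are functions of the next state.

The two theorems answer **Q3** when $d/(2p)$ is not an integer. When it equals an integer $k$, they place the optimal variance between $\Sigma_k$ and $\Sigma_{k+1}$. We do not settle this boundary case.

As an example, take independent uniform states, a uniform behavior policy, a deterministic target and independent random-sign rewards. Then $\Sigma_k=\sum_{t=1}^T|\mathcal A|^{\min(t,k)}$. The alternatives in our proof change the constants of this example by $o(1)$. Hence the constant in Theorem 3.4 must grow at least exponentially in $d/p$. We have not optimized that constant.

## Appendix A. Proof of Main Theorems

### A.1 Proof of Lemma 3.3

For any arrays $q_t$ with $q_{T+1}=0$, telescoping gives
$$\hat\nu-\langle W_0,q_0\rangle=\sum_t\langle W_t,\ R_t+\Gamma_tq_{t+1}-q_t\rangle.$$
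Take $q^r_{t,i}=(Q_t-e^r_t)(X_{t,i})$ for $r<k$, and $q^k_{t,i}=Q_t(X_{t,i})$. Then $q^0=0$ and $\langle W_0,q_0\rangle=\nu$. By (2), entry $(r,i)$ of $R_t+\Gamma_tq_{t+1}$ is
$$R_{t,i}+V(S_i)-\pi D^1Q(S_i)+\eta_i\{D^1Q-D^re^{r-1}\}(X_i).$$
Subtracting $q^r_{t,i}$ leaves $\xi^r_{t,i}-1\{r=k\}e^k_t(X_{t,i})$. This proves (6).

Call the folds $I_{t-k+1},\dots,I_t$ *active* at time $t$. Let $\mathcal F_t$ reveal their episodes up to $X_t$, and the episodes of $I_{t+l}$ up to $X_{t+l}$ for $1\le l\le k$. These $\sigma$-fields increase with $t$.

By (3)–(4), $W^r_t$ is supported on $I_{t-k+r}\cup\dots\cup I_t$, so only active episodes carry weight. The array $W_t$ and all smoothers up to time $t+k$ are $\mathcal F_t$-measurable. Given $\mathcal F_t$, the active episodes make independent transitions. Each of the three terms of (5) therefore has conditional mean zero. ∎

### A.2 Proof of Theorem 3.4

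Constants depend only on $p,d,L,B,|\mathcal A|,\gamma$. We may assume that $n$ is large, since otherwise $\hat\nu=0$ suffices.

Use $K\asymp n^{\gamma/8}$ cells with $K^8\le n^\gamma$, so that $T\le n/K^8$. For some $\epsilon\asymp K^{-\min(p,1)/d}$,
$$\operatorname{osc}\bar r_t\le\epsilon,\qquad \operatorname{osc}\mathcal P_tf\le\epsilon\|f\|.\tag{9}$$
Choose constant integers $\ell,G$ with $(2\epsilon)^{\ell-1}\le n^{-2}$ and $K^G\ge n$. Put $k=(G+1)\ell$ and $\tau_*=K^4/\sqrt n$.

For $\tau\in[\tau_*,1]$, a *$\tau$-design* is a family of functions $\Lambda_t=\Lambda_t(X_0,\dots,X_t)$ with $\Lambda_0=1$ such that, writing $\lambda_t(f)=\mathbb E[\Lambda_tf(X_t)]$:

- **(D1)** $0\le\Lambda_t\le C_0$ and $\eta_{t+1}\Lambda_t\le2B\Lambda_{t+1}$;
- **(D2)** $\lambda_t(f)\le2\mu_t(f)+2\|f\|/n$ for $f\ge0$;
- **(D3)** $\mu_t(c)\le\lambda_t(c)+C_0\tau/K$ for each cell $c$.

Here $C_0$ is a sufficiently large constant. For example, $\Lambda_t=(2B)^{-t}\eta_1\cdots\eta_t$ is a $1$-design.

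Given a design, set $\tau_r=\min(\tau,\tau^2K^{\lceil r/\ell\rceil-1})$. Thus
$$\tau_r=\tau^2\ \ (r\le\ell),\qquad \tau_r=\tau\ \ (r>k-\ell),\qquad \tau_{r+\ell}\le K\tau_r.$$
Let $H^r_t$ average over the episodes of $I_t$ in the same cell, with weights proportional to $\Lambda_{t,j}+\tau_r$. It is zero on empty cells. Run (2), truncate $\hat\nu$ to $[-T,T]$, and record
$$\hat\mu_{t+1}(c)=\sum_{r,i}W^r_{t,i}\,\pi1_c(S_{t+1,i}).$$

**Proposition A.1.** *Given a $\tau$-design and a fresh sample of size $\asymp n$,*
$$\mathbb E(\hat\nu-\nu)^2\lesssim T^2(1+T\tau^2)/n.$$
*Moreover, $\max_{t,c}|\hat\mu_t(c)-\mu_t(c)|\le\tau/K^3$ with probability at least $1-n^{-2}$.*

Lemma B.2 converts these cell estimates into a $\max(\tau/K,\tau_*)$-design. Start at $\tau=1$ and alternate the two results on disjoint subsamples. After at most $G$ rounds we have a $\tau_*$-design, except with probability $O(n^{-2})$. Since $T\tau_*^2\le1$, one more application of the proposition proves the theorem. It remains to prove the proposition.

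#### A.2.1 Controlling the smoothers

We treat several reward specifications together. The first is $R_t/T$. The others, one for each $(u,c)$, have the single nonzero reward $R_{u-1}=\pi1_c(S_u)$. Such a specification has value $\mu_u(c)$ and estimator $\hat\mu_u(c)$.

In every case $|R_t|\le\kappa_t$ with $\sum_t\kappa_t\le1$, and $\operatorname{osc}Q_t\le2\epsilon$. Put
$$g_t(x)=\kappa_t^2+\operatorname{Var}\{V_{t+1}(S_{t+1})\mid X_t=x\}.$$

Let $\lambda^r_t=\lambda_t+\tau_r\rho_t$. From (D1), (D3) and $\rho_t\mathcal P_t\le B\rho_{t+1}$,
$$\lambda^r_t\mathcal P_t\lesssim\lambda^r_{t+1},\qquad \lambda^r_t(c)\gtrsim K^7/n,\qquad \mu_t(c)+\tau/K\lesssim\lambda^k_t(c).\tag{10}$$
For $f\ge0$ define the deterministic maps
$$\bar H^r_tf=\frac{\lambda^r_t(f1_c)+K/n}{\lambda^r_t(c)}\ \text{ on }c,\qquad \mathcal J^r_tf=\mathcal P_t(f+\bar H^r_{t+1}f).$$
Then $\|\mathcal J^r_tf\|\le2\|f\|+1$, and (10) gives
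$$\lambda^r_t(\mathcal J^r_tf)\lesssim\lambda^r_{t+1}(f)+K^2/n.\tag{11}$$

The *test functions* are $1$, $g_t$, $\mathcal P_t1_c$, and their images under at most $\ell$ successive maps $\mathcal J$. They are deterministic, uniformly bounded and polynomially many. By Chernoff's bounds, there is an event $\mathcal E$ of probability at least $1-n^{-3}$ on which no cell is empty and, for all test functions $f$,
$$H^r_t(c,j)\lesssim\frac{\Lambda_{t,j}+\tau_r}{n\lambda^r_t(c)},\qquad \frac1n\sum_i(\Lambda_{t,i}+\tau_r)(f1_c)(X_{t,i})\lesssim\lambda^r_t(f1_c)+\frac Kn.\tag{12}$$

On $\mathcal E$ we have $\|D^rh\|\le\operatorname{osc}h$ for every $h$, and $H^rf\lesssim\bar H^rf$ for test functions $f$. Lemma B.1 and Jensen's inequality now give
$$\mathcal P_t(D^rQ_{t+1})^2\lesssim\mathcal J^r_tg_{t+1},\qquad h^2\lesssim f\ \Longrightarrow\ (\mathcal P_tD^rh)^2\le\mathcal P_t(D^rh)^2\lesssim\mathcal J^r_tf.\tag{13}$$
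The function $h$ may be random.

#### A.2.2 Bounding the weights

For $r\ge1$ put
$$N^r_{t+1}(c)=\sum_iW^r_{t,i}\eta_{t+1,i}1_c(X_{t+1,i}).$$
Set $N^0=\hat\mu-\sum_{r\ge1}N^r$, $H^0=H^1$ and $\lambda^0=\lambda^1$. If $X_{t+1,j}\in c$, equations (3)–(4) read
$$W^{r-1}_{t+1,j}=\eta_jW^r_{t,j}-N^r(c)H^r(c,j),$$
$$W^k_{t+1,j}=\hat\mu(c)H^k(c,j)+\sum_{r=0}^{k-\ell}N^r(c)\{H^r(c,j)-H^k(c,j)\}.$$

Let $(\mathrm I_t)$ be the statement that, for all cells, all $1\le u\le t$ and all $0\le r\le k-\ell$,
$$|\hat\mu_u(c)-\mu_u(c)|\le\tau/K^3,\qquad |N^r_u(c)|\le\lambda^r_u(c).$$
On $\mathcal E$, this implies
$$|W^r_{u,i}|\le C_1(\Lambda_{u,i}+\tau)/n\qquad(0\le u\le t).\tag{14}$$

For $r=k$, use the second weight formula with (10) and (12). Then descend in $r$. The term $\eta_jW^r$ is controlled by (D1). For the other term it suffices that $|N^r(c)|\lesssim\lambda^r(c)$. This is assumed when $r\le k-\ell$. When $r>k-\ell$, it follows from the bound already proved for $W^r$, from (D1) and from (12) with $f=1$. The descent has $k$ steps, so $C_1$ does not depend on $t$.

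Since $(\Lambda+\tau)^2\lesssim\Lambda+\tau_1$, we obtain for every test function
$$\sum_{r,i}(W^r_{u,i})^2f(X_{u,i})\lesssim\{\lambda^1_u(f)+K^2/n\}/n.\tag{15}$$

#### A.2.3 Bounding the variance terms

Assume $\mathcal E$, and assume (14) up to time $t$.

*The martingale in (6).* For $r\le\ell$ all smoothers equal $H^1$, and we apply (13) repeatedly. For $r>\ell$, (9) gives $\|D^re^{r-1}\|\le2\epsilon^r\le n^{-2}$. Thus, for active $i$,
$$\mathbb E[(\xi^r_{u,i})^2\mid\mathcal F_u]\lesssim\Big(g_u+\sum_{j=1}^\ell\mathcal J^1_u\cdots\mathcal J^1_{u+j-1}g_{u+j}\Big)(X_{u,i})+n^{-2}.$$
By (15), (11), (D2) and Lemma B.1, the predictable variation up to time $t$ is at most
$$\frac Cn\sum_{u=0}^T\{\mu_u(g_u)+\tau^2\}\lesssim\frac{1+T\tau^2}n.\tag{16}$$
The last sum in (6), up to time $t$, is $O(Tn^{-2})$. For the reward that defines $\hat\mu_{t+1}(c)$, all later terms of (6) vanish.

*The quantity $N^0_{t+1}(c)$.* It equals $\sum_{r,i}W^r_{t,i}\{\pi1_c(S_i)-\eta_i1_c(X_i)\}$, a sum of martingale differences. By (15) with $f=\mathcal P_t1_c$, its predictable variation is $O(\lambda^1_{t+1}(c)/n)$.

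*The quantities $N^r_{t+1}(c)$ for $1\le r\le k-\ell$.* Put $h_0=f_0=\mathcal P_t1_c$. For $1\le j\le J=\min(\ell,t)$, put
$$h_j=\mathcal P_{t-j}D^{r+j}_{t-j+1}h_{j-1},\qquad f_j=\mathcal J^{r+j}_{t-j}f_{j-1}.$$
By (3), each of
$$N^r_{t+1}(c)-W^r_t(h_0),\qquad W^{r+j-1}_{t-j+1}(h_{j-1})-W^{r+j}_{t-j}(h_j)$$
is a sum of martingale differences. Here we use that the smoothers involved are $\mathcal F_{t-j}$-measurable.

By (13), $h_j^2\lesssim f_j$. Iterating (11), and using $\tau_{r+j}\le K\tau_r$ and (10), gives
$$\lambda^1_{t-j}(f_j)\le\lambda^{r+j}_{t-j}(f_j)\lesssim K\lambda^r_{t+1}(c).$$
By (13) and (15), each predictable variation is therefore
$$O\big(K\lambda^r_{t+1}(c)/n\big).\tag{17}$$
The remaining term $W^{r+J}_{t-J}(h_J)$ is $O(\epsilon^\ell)$ if $J=\ell$, by (9). Otherwise it is zero, because $W^{r+t}_0=0$.

#### A.2.4 Closing the induction

We use the inequality of Freedman (1975). If a martingale $M$ has increments bounded by $b$, then
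$$\Pr\{|M|\ge x,\ \langle M\rangle\le s^2\}\le2\exp\{-x^2/(2s^2+2bx)\}.$$

In each martingale above, delete the increments whose weights violate (14). This rule is predictable and leaves increments of size $O(1/n)$. There are polynomially many martingales. So with probability at least $1-n^{-3}$, each one that satisfies its stated variation bound $s^2$ is $O(s\sqrt{\log n}+\log n/n)$.

Intersect this event with $\mathcal E$. The statement $(\mathrm I_0)$ is empty. If $(\mathrm I_t)$ holds, nothing has been deleted up to time $t$. Using $\tau\ge\tau_*$, $T\le n/K^8$ and (10), the bounds (16)–(17) give
$$|\hat\mu_{t+1}(c)-\mu_{t+1}(c)|\lesssim\frac{\tau\sqrt{\log n}}{K^4},\qquad |N^r_{t+1}(c)|\lesssim\frac{\lambda^r_{t+1}(c)\sqrt{\log n}}{K^3}.$$
Hence $(\mathrm I_{t+1})$ holds for large $n$. This proves the claim about $\hat\mu$.

On the same event, before truncation, $(\hat\nu-\nu)/T$ is $O(1/n)$ plus a martingale satisfying (16). Stop that martingale before its predictable variation exceeds the bound in (16). The stopped martingale has second moment $O((1+T\tau^2)/n)$. Off the event, the truncated error is at most $2T$. This proves Proposition A.1 and Theorem 3.4. ∎

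### A.3 Proof of Corollary 3.5

Only the lower bound remains, and a standard two-point argument suffices. Let $U_-$ and $U_+$ be the slabs $\{s_1\le1/4\}$ and $\{s_1\ge3/4\}$. Take a smooth $\chi$ with values in $[0,1]$ that equals $0$ on $U_-$ and $1$ on $U_+$. Let $R_t=\chi(S_t)$.

The target policy always takes action 1. Under that action the next state is uniform on $U_+$ with probability $\chi(S_t)$, and uniform on $U_-$ otherwise. Other actions lead to a uniform state. The behavior policy is uniform.

Both assumptions hold for the initial densities $1\pm(1_{U_+}-1_{U_-})/(2\sqrt n)$. The two data laws have bounded Kullback–Leibler divergence. Since $\chi(S_t)$ is a martingale under $\pi$, the two values differ by $T/(4\sqrt n)$. Le Cam's inequality gives the lower bound for all $n$ and $T$. For the sample complexity, apply Theorem 3.4 with $\gamma=1/2$. ∎

### A.4 Proof of Theorem 3.6

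Constants may now depend on $T$. Use $K\asymp n^{1-\alpha}$ cells and put $\epsilon=K^{-p/d}$, where $\alpha>0$ is so small that $\epsilon^k=o(n^{-1/2})$.

Let $H_t$ be least squares within each cell on the rescaled monomials $\phi$ of degree less than $p$. Set it to zero on a cell whose unnormalized Gram matrix has an eigenvalue below 1. Run (1), and average the results over the $2k$ cyclic relabelings of the folds.

Each cell has expected count of order $n^\alpha$. By Bernstein's inequality, outside an event of probability $O(e^{-n^{\alpha'}})$ for some $\alpha'>0$, the following holds. All cellwise sample averages used below, multiplied by $K$, are within $o(1)$ of their means, uniformly over cells. All quantities are always polynomially bounded, so the exceptional event is negligible in mean square.

Off that event, $|H_t(x,j)|\lesssim K/n$ and each cube contains $O(n/K)$ observations. The maps (3)–(4) therefore have bounded absolute row and column sums. They are bounded on $\ell_\infty$ and $\ell_2$, and $|W^r_{t,i}|\lesssim1/n$.

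Taylor's theorem and Assumption 3.2 give $\|D_te^{r-1}_t\|\lesssim\epsilon^r$. Hence the last sum in (6) is $o(n^{-1/2})$, and $\xi^r_{t,i}=\Delta_{t,i}+O(\epsilon)$.

It remains to identify the weights. Put
$$U_{u,t,i}=m^{-1}1\{i\in I_u\}\,w_u(X_{u,i})\,\eta_{u+1,i}\cdots\eta_{t,i}.$$
Write $W\approx W'$ if $n\,\mathbb E\|W-W'\|_{\ell_2}^2\to0$. For $u\le t$ and a cell $c$, both
$$\sum_iU_{u,t+1,i}\,(\phi1_c)(X_{t+1,i})\qquad\text{and}\qquad\sum_iU_{u,t,i}\,\pi(\phi1_c)(S_{t+1,i})$$
are averages of independent terms with mean $\rho_{t+1}(w_{t+1}\phi1_c)$.

Consequently, for $j\in I_{t+1}$, both $\sum_iU_{u,t+1,i}H(X_i,j)$ and $\sum_iU_{u,t,i}\,\pi H(S_i,j)$ equal $m^{-1}\{\Pi w_{t+1}(X_{t+1,j})+o(1)\}$. Here $\Pi$ is the $L_2(\rho_{t+1})$ projection onto piecewise polynomials.

The ratios of $\mathcal M_n$ converge in $L_2$ to those of $\mathcal M$, and piecewise constants on refining grids approximate any fixed $L_2$ function. So $\Pi w_{t+1}-w_{t+1}\to0$ in $L_2$, and both vectors above are $\approx U_{t+1,t+1}$. Induction in (3)–(4) now gives
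$$W^k_t\approx U_{t,t},\qquad W^{k-j}_t\approx U_{t-j,t}-U_{t-j+1,t}\quad\big(1\le j\le\min(t,k-1)\big),$$
with the other weights zero. Thus $\sum_rW^r_t\approx U_{u(t),t}$.

By orthogonality of martingale differences, the error of one run is $\sum_{t,i}U_{u(t),t,i}\Delta_{t,i}+o_{L_2}(n^{-1/2})$. Averaging over the relabelings gives
$$\hat\nu-\nu=\frac1n\sum_i\sum_t\Omega_{t,i}\Delta_{t,i}+o_{L_2}(n^{-1/2}).$$
The summands over $i$ are independent, centered and bounded, with variance $\Sigma_k(\mathcal M_n)\to\Sigma_k(\mathcal M)$. Both conclusions follow.

Now use $\tilde\eta$ in place of $\eta$. Identity (6) is algebraic, so it still holds. The conditional mean of $\xi^r_{t,i}$ is $O(\epsilon)\,\mathbb E[|\tilde\eta_{t+1}-\eta_{t+1}|\mid X_{t,i}]$. This adds $O(\epsilon n^{-a})=o(n^{-1/2})$ in $L_2$ when $\alpha$ is small. The relations $\approx$ are unchanged, because $\tilde\eta-\eta\to0$ in $L_2$. ∎

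### A.5 Proof of Theorem 3.7

We construct a mixture of MDPs that imitates a perturbation with memory $k=\lceil d/(2p)\rceil$. Use $K\asymp n^{1+\alpha}$ cubes and put $\epsilon=K^{-p/d}/\log n$. Since $(k-1)p/d<1/2$, we may choose $\alpha\in(0,1)$ so that $\sqrt n\,\epsilon^{k-1}\to\infty$.

#### A.5.1 Constructing the prior

Form $\mathcal M^0_n$ from $\mathcal M$ by redrawing every new state uniformly within its cube. This replaces $f$ by its cube averages in Assumption 3.2 and (8), so both still hold. By induction on $t$, Assumption 3.1 holds with a constant depending only on $B,T,|\mathcal A|$.

Also $\mathcal M^0_n\to\mathcal M$. Indeed, cube averages of densities converge in $L_1$, which gives convergence of the path laws and of $V_t$. Convergence of $\sigma_t$ follows by approximating $V_{t+1}$ in $L_2$ by continuous functions. Below, $\mathbb E_0$ and $\Delta_t$ refer to $\mathcal M^0_n$.

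Fix $\varsigma\in(0,1)$ and $\Theta>1$. Let $\varphi$ be smooth and supported inside the unit cube, with $|\varphi|\le1$, $\int\varphi=0$ and $\int\varphi^2$ close to 1. Let $\varphi_K$ be its rescaled copy on every cube.

For each $t$, write $u=u(t)$. Choose smooth functions $\psi_{t,v}$ with values in $[0,B]$ that approximate $w_u$ when $v=u$, and $\eta_v$ when $u<v\le t$. These choices can be made so that
$$\Psi_t=\prod_{v=u}^t\psi_{t,v}(X_v)\prod_{v=u+1}^t\varphi_K^2(S_v)$$
is within $\varsigma$ of $\Omega_t$ in $L_2$ for large $n$. With $h=\sum_t\Psi_t\Delta_t$,
$$\mathbb E_0h^2=\sum_t\mathbb E_0[\Psi_t^2\Delta_t^2],\qquad \mathbb E^\pi_0\Big[h\sum_tR_t\Big]=\sum_t\mathbb E_0^\pi[\Psi_t\Delta_t^2].\tag{18}$$
Both quantities are within $C'\varsigma+o(1)$ of $\Sigma_k(\mathcal M)$, where $C'$ does not depend on $\varsigma$ or $\Theta$. Other constants may depend on both.

Let $|\theta|\le\Theta/2$. For each $t$ we define a *chain* of functions $z_{t,v}$, $u\le v\le t$, called *links*. If $u=t$, the only link is $z_{t,t}=\theta n^{-1/2}\psi_{t,t}(X_t)\Delta_t$.

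If $u<t$, put $a_{t,v}=\epsilon$ for $v>u$, and choose $a_{t,u}$ so that $\prod_va_{t,v}=b:=\Theta/\sqrt n$. All these amplitudes tend to zero. Let $v^*$ be the first index above $u$ with $\prod_{v\le v^*}a_{t,v}\le\sqrt b$. By minimality,
$$\prod_{v\le v^*}a_{t,v}\le\sqrt b,\qquad \prod_{v\ge v^*-1}a_{t,v}\le\sqrt b.\tag{19}$$

For each such $t$, each $u<v\le t$ and each cube, independently draw a pair of mean-zero signs $(\omega^{\rm in}_{t,v},\omega^{\rm out}_{t,v})$. The two signs have correlation $\theta/\Theta$ when $v=v^*$, and are equal otherwise. Regarding the signs as functions that are constant on cubes, define
$$z_{t,v}=a_{t,v}\,\psi_{t,v}(X_v)\cdot(\omega^{\rm out}_{t,v}\varphi_K)(S_v)\cdot(\omega^{\rm in}_{t,v+1}\varphi_K)(S_{v+1}).$$
For $v=u$ omit the middle factor. For $v=t$ replace the last factor by $\Delta_t$.

Let $\mathcal M_{\theta,\omega}$ be obtained by multiplying the law of step $v$ in $\mathcal M^0_n$ by $1+\sum_tz_{t,v}$. Each link is $o(1)$ and has conditional mean zero, so this defines an MDP.

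The factor of a link that depends on $X_v$ has Hölder norm $o(1)$. The remaining factor, multiplied by $f(S_{v+1})$ or $R_v$, has a conditional mean of bounded Hölder norm, by Assumption 3.2 and (8). Hence Assumption 3.2 holds with constant $L+o(1)$, and $\mathcal M_{\theta,\omega}\to\mathcal M$ uniformly in $(\theta,\omega)$.

#### A.5.2 Bounding the Fisher information

Join each episode $O_i$ to the $T$ pairs (time, cube) that it visits. Distinct components of this bipartite graph involve independent signs. The likelihood relative to $\mathcal M^0_n$, averaged over $\omega$, is therefore a product $\prod_{\mathcal C}\mathsf L_{\mathcal C}(\theta)$ over components. Write its score as
$$Z=n^{-1/2}\sum_ih(O_i)+Z',\qquad Z'=\sum_{\mathcal C}Z'_{\mathcal C},\qquad Z'_{\mathcal C}=\partial_\theta\log\mathsf L_{\mathcal C}-n^{-1/2}\sum_{i\in\mathcal C}h(O_i).$$

Let $|\mathcal C|$ count episodes. By Lemma B.3, $|Z'_{\mathcal C}|$ is at most:

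- $C/n$ for a single episode;
- $C^{|\mathcal C|}n^{-1/2}$ for a tree;
- $C^{|\mathcal C|}$ in all cases.

Let $Z'_{-i}$ be computed without episode $i$. Deleting that episode only splits its own component, so $|Z'-Z'_{-i}|$ obeys the same three bounds. Lemma B.4 gives
$$\mathbb E[(Z'-Z'_{-i})^2\mid O_i,\omega]\lesssim\frac1{n^2}+\frac1n\cdot\frac nK+\frac n{K^2}\lesssim\frac1K.\tag{20}$$
Given $\omega$, the episodes are independent. The Efron–Stein inequality yields $\operatorname{Var}(Z'\mid\omega)\lesssim n/K\to0$. Hence $\operatorname{Var}(Z\mid\omega)\le\mathbb E_0h^2+o(1)$.

Changing one pair of signs changes the law of an episode by $O(1/K)$ in total variation. Make this change one episode at a time. At episode $i$ we may subtract $Z_{-i}$, which does not depend on $O_i$. The bound (20) applies at each stage and gives $\mathbb E[|Z-Z_{-i}|\mid O_i]\lesssim n^{-1/2}$. Thus $\mathbb E[Z\mid\omega]$ changes by $O(\sqrt n/K)$.

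There are $O(K)$ independent pairs, so Efron–Stein gives $\operatorname{Var}\mathbb E[Z\mid\omega]\lesssim n/K$. The Fisher information of the mixture therefore satisfies, uniformly in $\theta$,
$$\mathcal I(\theta)=\operatorname{Var}Z\le\mathbb E_0h^2+o(1).\tag{21}$$

#### A.5.3 Bounding the risk

Let $\bar\nu(\theta)$ be the mean of $\nu(\mathcal M_{\theta,\omega})$ over $\omega$. One pair of signs changes the value by $O(1/K)$, so its variance over $\omega$ is $O(1/K)=o(1/n)$. The single-episode formula of Lemma B.3 gives
$$\bar\nu'(\theta)=n^{-1/2}\,\mathbb E_0^\pi\Big[h\sum_tR_t\Big]+O(1/n).$$

Give $\theta$ a squared-cosine prior on $[-\Theta/2,\Theta/2]$, whose Fisher information is $\mathcal I_0=4\pi^2/\Theta^2$. The van Trees inequality (Gill and Levit, 1995) states that
$$\mathbb E\{\hat\nu-\bar\nu(\theta)\}^2\ge\frac{\{\mathbb E\bar\nu'(\theta)\}^2}{\mathbb E\,\mathcal I(\theta)+\mathcal I_0}.$$
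By (18) and (21), $n$ times the Bayes risk for $\nu(\mathcal M_{\theta,\omega})$ has lower limit at least
$$\frac{(\Sigma_k-C'\varsigma)_+^2}{\Sigma_k+C'\varsigma+\mathcal I_0}.$$
Let $\varsigma\to0$ and $\Theta\to\infty$ sufficiently slowly with $n$. For each $n$, choose an MDP in the support of the prior whose risk is at least the Bayes risk. ∎

## Appendix B. Additional Lemmas

**Lemma B.1.** *In the setting of A.2.1, $\sum_t\mu_t(g_t)\lesssim1$. For $x,x'$ in the same cell, $\{Q_t(x)-Q_t(x')\}^2\lesssim g_t(x)+g_t(x')$.*

*Proof.* Under $\pi$, the $\Delta_t$ are orthogonal increments of the Doob martingale of the total reward, which is bounded by 1. So $\sum_t\mu_t(\sigma_t^2)\le1$. Also $g_t\le2\sigma_t^2+3\kappa_t^2$, which gives the first claim.

Let $y,y'$ be the means of $V_{t+1}(S_{t+1})$ given $x,x'$. By (9), the two next-state laws have a common part of mass at least $1/2$. Integrating
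$$(y-y')^2\le2(V_{t+1}-y)^2+2(V_{t+1}-y')^2$$
over that part gives $(y-y')^2\le4g_t(x)+4g_t(x')$. The mean rewards differ by at most $2\kappa_t$. ∎

**Lemma B.2.** *Let $\tau\in[\tau_*,1]$ and $\delta=\tau/K^2$. Given estimates of all $\mu_t(c)$ with error at most $\delta$, a fresh sample of size $\asymp n$ yields a $\tau$-design with probability at least $1-n^{-2}$.*

*Proof.* First, if a measure $\lambda$ satisfies $\lambda(c)\le\mu_t(c)$ on every cell, then
$$\|(\lambda\mathcal P_t-\mu_{t+1})_+\|\le\epsilon\|(\lambda-\mu_t)_+\|.\tag{22}$$
Indeed, within each cell the positive part of $\lambda-\mu_t$ can be paired with an equal mass of the negative part. Apply (9) to the paired masses. The unpaired mass is negative and cannot increase the left side.

We build weights $\Lambda^{(j)}_t$ for $0\le j\le2\ell$, with associated measures $\lambda^{(j)}_t$. Set $\Lambda^{(j)}_0=1$, and $\Lambda^{(0)}_t=0$ for $t\ge1$. At stage $j$, for a given $t\ge1$ and cell $c$, write
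$$\mu=\mu_t(c),\qquad \rho=\rho_t(c),\qquad \upsilon=\mathbb E[\eta_t\Lambda^{(j-1)}_{t-1}1_c(X_t)].$$

Use a new subsample at each stage. Since $\delta\ge K^2/\sqrt n$, the given estimates and Hoeffding's inequality supply bounds $0\le\mu^-\le\mu$, $\rho^+\ge\rho$ and $\upsilon^+\ge\upsilon$, with $\upsilon^+>0$. Each has error at most $2\delta$, simultaneously with the stated probability. For $X_t\in c$, set
$$\Lambda^{(j)}_t=\min\Big(1,\frac{\mu^-}{\upsilon^+}\Big)\eta_t\Lambda^{(j-1)}_{t-1}+1\{j\le\ell\}\frac{(\mu^--\upsilon^+)_+}{\rho^+}.$$

The second term is at most $B$, so all weights are bounded by a constant. That term adds mass at most $(\mu-\upsilon)_+$ to the cell. Direct substitution gives
$$\min(\mu,\upsilon)-4\delta\le\lambda^{(j)}_t(c)\le\mu,\qquad \lambda^{(j)}_t(c)\ge\mu-(4+2B)\delta\quad\text{if }1\le j\le\ell.$$

Let $x_j=\max_t\|(\lambda^{(j)}_t-\mu_t)_+\|\le1$ and $y_j=\max_t(1-\|\lambda^{(j)}_t\|)$. By (22), $\sum_c(\mu-\upsilon)_+\le y_{j-1}+\epsilon x_{j-1}$. Therefore
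$$x_j\le2\epsilon x_{j-1}+y_{j-1},\qquad y_j\lesssim K\delta\qquad(1\le j\le\ell),$$
$$x_j\le\epsilon x_{j-1},\qquad y_j\le y_{j-1}+\epsilon x_{j-1}+4K\delta\qquad(j>\ell).$$
The first line gives $x_\ell\le(2\epsilon)^{\ell-1}+CK\delta$. The second then gives $x_{2\ell}\le\epsilon^\ell\le1/n$ and $y_{2\ell}\lesssim K\delta=\tau/K$. No cell has excess mass, so each cell's deficit is at most $y_{2\ell}$.

Finally, put $\Lambda_0=1$ and $\Lambda_t=\Lambda^{(2\ell)}_t+\eta_t\Lambda_{t-1}/(2B)$. Properties (D1) and (D2) follow by induction on $t$, and (D3) follows from the bound on the deficits. ∎

**Lemma B.3.** *In A.5, $|\partial_\theta\log\mathsf L_{\mathcal C}|\le C^{|\mathcal C|}$. For a tree this improves to $C^{|\mathcal C|}n^{-1/2}$. For a single episode, $\mathsf L_{\mathcal C}=1+\theta n^{-1/2}h+O(1/n)$, and the remainder has derivative $O(1/n)$.*

*Proof.* Expand
$$\mathsf L_{\mathcal C}=\mathbb E_\omega\prod_{i\in\mathcal C}\prod_v\Big(1+\sum_tz_{t,v}(O_i)\Big)$$
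into at most $C^{|\mathcal C|}$ monomials. The expectation of a monomial and its derivative are bounded by $C^{|\mathcal C|}$ times the product of its amplitudes. Since $\mathsf L_{\mathcal C}\ge C^{-|\mathcal C|}$, the first claim follows.

For a single episode, a monomial with nonzero expectation contains all or none of the links of each chain. A complete chain contributes $\theta n^{-1/2}\Psi_t\Delta_t$. This gives the last claim.

Now let $\mathcal C$ be a tree, and take a monomial whose expectation depends on $\theta$. If it contains a link with $u(t)=t$, it has a factor $n^{-1/2}$. Otherwise it depends on the correlation in some chain $t$.

View the selected links of that chain as edges between (time, cube) nodes. Give each link with $v=u$ its own initial leaf, and each link with $v=t$ its own terminal leaf. These edges form a forest, because a cycle would give a cycle in $\mathcal C$. Every (time, cube) node has even degree, since otherwise the expectation vanishes. Dependence on $\theta$ requires a node at time $v^*$ with an edge from step $v^*-1$ and an edge from step $v^*$.

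Extend these two edges to a path between two leaves. There are three cases.

- If one leaf is initial and the other terminal, the path uses every step of the chain.
- If both are initial, it uses every step $v\le v^*$ at least twice.
- If both are terminal, it uses every step $v\ge v^*-1$ at least twice.

By (19), the product of the amplitudes is at most $b=\Theta/\sqrt n$ in each case. ∎

**Lemma B.4.** *Fix one episode. Suppose the other episodes are independent, and each has a joint density of $(S_1,\dots,S_T)$ bounded by a constant. For $l\ge1$, the component of the fixed episode contains exactly $l$ others with probability at most $(Cn/K)^l$. It does so and contains a cycle with probability at most $(Cn/K)^l/K$.*

*Proof.* Choose the other episodes, a spanning tree on the $l+1$ episodes, and a time for each edge at which its two episodes share a cube. There are at most $\binom nl(l+1)^{l-1}T^l\le(Cn)^l$ choices. Each imposes $l$ independent equalities between cubes, and so has probability at most $(C/K)^l$.

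A cycle forces one more equality that is not implied by the others. It can be chosen in at most $T(l+1)^2$ ways and costs a further factor $1/K$. ∎
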